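# Dispersion and tails of the resistance distribution in the planar hopping percolation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the resistance $\rho$ of an $L\times L$ square-lattice network whose bonds have conductance $\sigma\propto\exp(-\kappa r)$, with $r$ uniform in $(0,1)$. A log-normal law with dispersion proportional to $1/h$, where $h\sim L/\kappa^\nu$, has been proposed for all $h$ on the basis of simulations. We prove matching upper and lower bounds on the logarithm of the tail probability, with constants independent of $L$, $\kappa$ and the size of the deviation. For large $h$ the dispersion of $\ln\rho$ is of order $1/h$ and the distribution tends to a log-normal one. Its Gaussian tail, however, extends only to about $h^{1/3}$ standard deviations, beyond which rare cracks dominate. For small $h$ the proposed law fails: the dispersion is of order $\kappa L^{-1/\nu}$, and the tail has stretching exponent $\nu$.

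## I. Introduction

When the local conductances of a solid vary over many decades, the current is limited by the worst bonds that it cannot avoid, and transport becomes a percolation problem [1,2]. The simplest model of this kind gives each bond $b$ of a lattice the conductance

$$\sigma_0\exp(-\kappa r_b),\tag{1}$$

where the labels $r_b$ are independent and uniform in $(0,1)$. Critical path arguments and simulations attach to this model a length $\xi\sim\kappa^\nu$, where $\nu$ is the correlation length exponent of percolation [3,4].

Strelniker, Havlin, Berkovits and Frydman [5] studied the sample-to-sample distribution of the resistance $\rho$. They proposed that in the usual strong disorder regime ($L>\xi$) and the extreme disorder regime ($L<\xi$) alike,

$$P(\rho)\simeq\frac{1}{\sqrt{2\pi}\,\mu\rho}\exp\Big[-\frac{\ln^2(\rho/\rho_e)}{2\mu^2}\Big],\qquad \mu\propto\frac{\kappa^\nu}{L},\tag{2}$$

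where $\rho_e$ is the typical resistance. Their support for Eq. (2) was numerical and heuristic.

The rigorous results known to us concern two limits. At fixed contrast, optimal variance bounds [6] and central limit theorems [7] are available, with constants that degenerate as $\kappa$ grows. The high-contrast theory of Ref. [8] bounds the homogenization length by a power of the contrast, which here is $e^\kappa$, and does not identify the fluctuations. In the opposite limit, $\kappa\to\infty$ at fixed $L$, the variable $\kappa^{-1}\ln\rho$ becomes the percolation threshold of the sample. On the triangular lattice the limit law of this threshold has tails with stretching exponent $4/3$ [9].

Here we treat all sizes and all strong disorders together, for the bond model on the square lattice. We find the tail probabilities up to constants in the exponent and the dispersion up to constants, and we prove a log-normal limit theorem that is uniform in $\kappa$. These results show where Eq. (2) holds and what replaces it elsewhere.

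Several tools are borrowed. The stability of arm events, and its use for minimal spanning trees, are due to Garban, Pete and Schramm [10]. The self-consistent ("buckling") bound on the potential follows Ref. [11], and subadditive box energies are used as in Ref. [12]. The importance of crack-like defects is familiar from breakdown problems [13].

Section II fixes the notation and lists the facts about percolation that we use. Section III states the three theorems and then proves them. Section IV summarizes them and their limitations.

## II. Model

The sample $Q$ has sites $\{0,\dots,L\}\times\{0,\dots,L-1\}$, and its left and right columns are electrodes. We attach labels to all bonds of $\mathbb Z^2$. Put $\rho_e=e^{\kappa/2}/\sigma_0$ and measure conductances in units of $1/\rho_e$:

$$\sigma_b=e^{-\kappa(r_b-1/2)},\qquad X=\ln(\rho/\rho_e),\qquad G=e^{-X}.$$

The dual network, with conductances $1/\sigma_b$, has the same law as $Q$ and has conductance $1/G$ [14]. Hence $X$ and $-X$ have the same law. Also $|X|\le\kappa/2$. We write $\mu$ for the standard deviation of $X$.

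The *resistance* of a path is $\sum1/\sigma_b$. The *conductance* of a dual path is $\sum\sigma_b$ over the bonds it crosses. The energy of a function $f$ in a set $S$ of bonds is $\mathcal E(f;S)=\sum_{b\in S}\sigma_b(\nabla_bf)^2$. We call $f$ harmonic where it obeys Kirchhoff's law.

Throughout, $L\ge10$ and $\kappa\ge\kappa_0$, where $\kappa_0$ is an absolute constant. Positive constants $c,C$, and those implicit in $\asymp$, do not depend on $\kappa$ or $L$. Averages are written $\langle\cdot\rangle$, and $\|Y\|_q=\langle|Y|^q\rangle^{1/q}$.

A bond is open at level $p$ if $r_b\le p$. Let $\pi_4(m,n)$ be the probability, at level $1/2$, of four alternating open and dual closed arms between radii $m$ and $n$. It equals $1$ if $m\ge n$. The number of red bonds at scale $n$ is of order $g(n)=n^2\pi_4(1,n)$. Define

$$\xi_\tau=\min\{n:g(n)\ge\kappa/\tau\},\qquad \xi=\xi_1,\qquad h=L/\xi,\qquad\lambda(\tau)=\xi/\xi_\tau .$$

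We use the following theorems on square-lattice bond percolation.

**(P1)** For $l\le m\le n$, $\pi_4(l,n)\asymp\pi_4(l,m)\pi_4(m,n)$ [15]. For some $\delta>0$ [15,16],

$$c(n/m)^\delta\le g(n)/g(m)\le C(n/m)^{1-\delta}.$$

**(P2)** For $1\le\tau\le\kappa/4$, the length $\xi_\tau$ is comparable to the correlation length at levels $1/2\pm\tau/\kappa$ [15]. That is, consider a rectangle of width $w$ and bounded aspect ratio. At level $1/2-\tau/\kappa$ it is crossed with probability at least $c$ if $w\le\xi_\tau$. At level $1/2+\tau/\kappa$ it fails to be crossed with probability at most $Ce^{-cw/\xi_\tau}$.

By (P1), for $1\le\tau\le\tau'\le\kappa$,

$$c(\tau'/\tau)^{1+\delta}\le\xi_\tau/\xi_{\tau'}\le C(\tau'/\tau)^{1/\delta}.\tag{3}$$

The upper bound also holds for $\tau'>\kappa$.

If $g(n)\asymp n^{1/\nu}$, then $\xi_\tau\asymp(\kappa/\tau)^\nu$ and $h$ is the scaling variable of Ref. [5]. The accepted value is $\nu=4/3$, proved for the triangular lattice [17]. We use this power law only to interpret the results, never in a proof.

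## III. Results

**Theorem 1 (tails).** *There is $c_0>0$ with the following property. Let $t\ge0$ and $\tau=1+t+\max(0,\ln h)$, and suppose $\tau\le c_0\kappa$. Then*

$$-\ln P(X>t)=-\ln P(X<-t)\asymp1+I(t),$$

$$I(t)=\begin{cases}\min\{t^2h^2,\ \sqrt t\,L/\xi_\tau\},&t\le1,\\[2pt] L/\xi_\tau,&t>1.\end{cases}\tag{4}$$

**Theorem 2 (dispersion).** *For $h\ge1$, $\mu\asymp1/h$. For $h\le1$, $\mu\asymp\kappa/g(L)$.*

**Theorem 3 (log-normal limit).** *Let $\Phi$ be the standard normal distribution function. For $h\ge1$,*

$$\sup_x|P(X\le\mu x)-\Phi(x)|\le Ch^{-c}.$$

In power-law notation, Eq. (4) contains four regimes. Here $t_*=h^{-2/3}(\ln h)^{2\nu/3}$.

| Size | Deviation | $I(t)$ | Mechanism |
|---|---|---|---|
| $h\gg1$ | $t<t_*$ | $t^2h^2$ | many small changes |
| $h\gg1$ | $t_*<t<1$ | $\sqrt t\,h(\ln h)^\nu$ | crack of length $\sqrt t\,L$ |
| $h\gg1$ | $t>1$ | $h(t+\ln h)^\nu$ | crack across the sample |
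| $h\le1$ | $t>1$ | $ht^\nu$ | shift of the sample's threshold |

So Eq. (2) is correct in the bulk for $h\gg1$. Its tail exponent has the right order only up to $h^{1/3}\lambda(\ln h)^{2/3}$ standard deviations.

For $h\ll1$, Theorem 2 and (P1) give $\mu\le Ch^{-(1-\delta)}\ll1/h$. This rules out the dispersion in Eq. (2), whatever the value of $\nu$. In this regime $\mu/\kappa\asymp1/g(L)\sim L^{-1/\nu}$ is the ordinary width of the percolation threshold, rather than the width $\kappa^{\nu-1}/L$ inferred in Ref. [5].

We now give the proofs. Parts A and B show that the network behaves like one of moderate disorder on the scale $\xi$. Parts C and D bound its potential, and parts E to G prove the theorems.

### A. Paths and cuts

**Lemma 1.** *Let $\tilde\pi(m,n)$ be the probability that four alternating arms between radii $m$ and $n$ can be produced, from the configuration at level $1/2$, by changing only bonds with $|r_b-1/2|\le\tau/\kappa$. Then $\tilde\pi(m,n)\le C\pi_4(m,n)$ for $n\le c\xi_\tau$.*

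*Proof.* We recall the argument of Ref. [10]. Suppose the arms can be produced but are initially absent between radii $2m$ and $n/2$. Make the changes one at a time, starting with those outside this smaller annulus. The change that first creates the arms occurs at a distance between $j$ and $2j$ from the centre, for some dyadic $j$. That bond has four arms to distance $j/2$. By independence,

$$\tilde\pi(m,n)\le C\pi_4(m,n)+C\frac\tau\kappa\sum_jj^2\,\tilde\pi(1,j/2)\,\tilde\pi(m,j/2)\,\tilde\pi(4j,n).$$

If $\tilde\pi\le K\pi_4$ for the smaller annuli, (P1) bounds the right side by $C\pi_4(m,n)[1+K^3\tau g(n)/\kappa]$. Take $K=2C$, and take $n/\xi_\tau$ so small that $K^3\tau g(n)/\kappa\le1$. Induction on $n$, and downward on $m$, proves the claim. ∎

**Lemma 2.** *Let $D$ be the least resistance of a path crossing a rectangle of width $w\ge3$ and bounded aspect ratio. For $1\le\tau\le\kappa/4$ and $y=1+w/\xi_\tau$,*

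$$P(D>Cy^2e^\tau)\le Ce^{-cy},\qquad P(D\le Cye^{-\tau})\ge e^{-Cy}.\tag{5}$$

*By duality, the same bounds hold for the least conductance of a dual crossing.*

*Proof.* Let $|p-1/2|\le\tau/\kappa$ and $n\le A\xi_\tau$. Let $H$ be the event that $[0,11n]\times[n,2n]$ is crossed lengthwise at level $p$. Let $D_n$ be the least resistance of a lengthwise crossing of $[n,10n]\times[0,3n]$. We first show that

$$\langle D_n1_H\rangle\le C_Ae^{\kappa(p-1/2)}.\tag{6}$$

In $[0,11n]\times[0,3n]$, contract each short side to a vertex. Let $d_b$ be the smaller of $n$ and one plus the distance from $b$ to the long sides. Form the minimal spanning tree for the modified labels

$$r_b+(4/\kappa)\ln(n/d_b).$$

Let $\gamma$ be the tree path between the two contracted vertices. On $H$, all modified labels on $\gamma$ are at most $p$.

Consider $b\in\gamma$ in the middle rectangle $[n,10n]\times[0,3n]$, and write $r_b=p-s/\kappa$. Then $s\ge4\ln(n/d_b)$. Deleting $b$ from the tree defines a cut, which is a dual path through $b$ joining the long sides. The other bonds of this cut have larger modified labels than $b$. Within distance $d_b/4$ of $b$, their true labels therefore exceed $r_b-3/\kappa$.

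The two halves of $\gamma$ and the two halves of the cut thus give the event of Lemma 1, with $\tau+s+3$ in place of $\tau$. We apply that lemma at the radius $\min(d_b/4,c\xi_{\tau+s+3})$, which by Eq. (3) is at least $c_Ad_b(1+s)^{-1/\delta}$. Given $r_b$, the probability of the event is then at most $C_A\pi_4(1,n)(n/d_b)^2(1+s)^{2/\delta}$. Hence

$$\langle D_n1_H\rangle\le C_Ae^{\kappa(p-1/2)}\frac{\pi_4(1,n)}{\kappa}\sum_b\frac{n^2}{d_b^2}\int_{4\ln(n/d_b)}^\infty e^{-s}(1+s)^{2/\delta}ds .$$

Each term of the sum is bounded, and $g(n)\le C_A\kappa$. This proves Eq. (6).

Now take $p=1/2+\tau/\kappa$ and $n=A\xi_\tau$, with $A$ large. By (P2), Eq. (6) and Markov's inequality, $D_n\le Ce^\tau$ with probability as close to $1$ as we wish. The Peierls argument for finitely dependent percolation joins $O(y^2)$ such crossings into a crossing of the given rectangle, except with probability $Ce^{-cy}$.

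For the second bound take $p=1/2-\tau/\kappa$ and $n=\min(\xi_\tau,\lfloor w/3\rfloor)$. Then $P(H)\ge c$, so $P(D_n\le Ce^{-\tau})\ge c/2$. These events are monotone, and Harris's inequality lets us chain $O(y)$ of them. ∎

### B. Harmonic functions on the scale ξ

From now on, radii and sides of boxes are measured in units of $\xi$. The *mesh* is $\xi\mathbb Z^2$. *Block* $z$ consists of the bonds with midpoints in $z+[0,\xi)^2$. The square of half-side $R\xi$ about $x$ is $B(x,R)$, or $B_R$ when the centre is clear.

Let $\Lambda(x)$ be the least number $\ge1$ with the following property. Every rectangle in $B(x,100)$ with sides at least $\xi/10$ has, in both directions, a crossing of resistance at most $\Lambda(x)$ and a dual crossing of conductance at most $\Lambda(x)$. It suffices to cross a bounded family of thinner rectangles, so Lemma 2 and Eq. (3) give

$$P(\Lambda>Ce^{2\tau})\le Ce^{-c\lambda(\tau)},\qquad1\le\tau\le\kappa/4.\tag{7}$$

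Moreover $\Lambda\le e^\kappa$ and $\lambda(\tau)\ge c\tau^{1+\delta}$. Hence *every moment of $\Lambda$ is bounded uniformly in $\kappa$*.

We write $Z$ for a nonnegative random variable, changing from line to line, whose moments are all bounded uniformly in $\kappa$, $L$ and the points and radii involved. We write $Y\prec a$ if $|Y|\le Za$. Such bounds can be added and multiplied. A maximum over $k$ terms costs a factor $k^\varepsilon$, for any $\varepsilon>0$.

For a mesh point $z$, let $\Gamma_z$ be the dual circuit of least conductance around $B(z,1)$ in $B(z,2)$. Assign each site to the lexicographically first $z$ whose circuit encloses it. This partitions the sites into *cells*. For a function $\zeta$ on the mesh, let $\hat\zeta=\zeta(z)$ on cell $z$. Every bond between different cells crosses one of the circuits, so

$$\mathcal E(\hat\zeta;\text{block }z)\le C\Lambda(z)\,\mathrm{osc}(\zeta;B(z,5))^2 ,\tag{8}$$

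where osc is the maximum minus the minimum. We put $\ell(z)=z_1/\xi$.

**Lemma 3.** *There is $\alpha\in(0,1)$ such that, for $1\le r\le R$ and $f$ harmonic in $B_{2R}$,*

$$\mathrm{osc}(f;B_R)^2\le Z\mathcal E(f;B_{2R}),\qquad \mathcal E(f;B_R)\le Z\,\mathrm{osc}(f;B_{2R})^2,$$

$$\mathcal E(f;B_r)\le Z(r/R)^\alpha\mathcal E(f;B_R).\tag{9}$$

*On a torus of side $n\xi$ the same holds for $R\le n/10$. If instead $f$ is a function on the torus that is harmonic outside $B_r$, then $\mathcal E(f;B_R^c)\le Z(r/R)^\alpha\mathcal E(f;B_r^c)$.*

*Proof.* Let $\bar\Lambda$ be the average of $\Lambda$ over the mesh points of $B_{2R}$. Divide $B_{2R}\setminus B_R$ into $R$ rings of unit width. Each ring contains a circuit made of $O(R)$ crossings of rectangles of unit size.

Along one such crossing, the squared oscillation of $f$ is at most $\Lambda$ times the energy on it. Sum the oscillations over all rings, apply Cauchy–Schwarz, and choose the best ring. The maximum principle gives

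$$\mathrm{osc}(f;B_R)^2\le C\bar\Lambda\,\mathcal E(f;B_{2R}\setminus B_R).$$

Each ring also contains a dual circuit built in the same way. The average $\eta$ of the indicators of their interiors equals $1$ on $B_R$ and has energy at most $C\bar\Lambda$. Subtract a constant from $f$ and test Kirchhoff's law against $\eta^2f$. This gives the Caccioppoli inequality

$$\mathcal E(f;B_R)\le4\mathcal E(\eta)\,\mathrm{osc}(f;B_{2R})^2.$$

The first two claims follow.

Combining the two displays at radii $R'$ and $2R'$ gives $\mathcal E(f;B_{R'})\le C\mathcal E(f;B_{4R'}\setminus B_{2R'})$ whenever the two averages $\bar\Lambda$ are at most $2\langle\Lambda\rangle$. The energy then drops by a fixed factor from $B_{4R'}$ to $B_{R'}$. Since $\Lambda$ has finite range and bounded moments, the largest dyadic radius at which $\bar\Lambda>2\langle\Lambda\rangle$ has bounded moments. Iteration proves Eq. (9). The exterior statement follows by exchanging inside and outside. ∎

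Lemma 3 also applies at the boundary of the sample. Extend the potential by odd reflection in the electrodes and even reflection in the lines $x_2=-1/2$ and $x_2=L-1/2$. Reflect the conductances, and give conductance $1$ to bonds along or across a mirror. The extension is harmonic everywhere. Each crossing needed in the proof is obtained from a crossing inside $Q$, its mirror image and at most one unit bond. So the reflected averages $\bar\Lambda$ are bounded by a constant times the original ones.

Write $o_z(f)=\mathrm{osc}(f;B(z,20))$. Suppose $\sigma'$ differs from $\sigma$ only in block $z$, and let $f,f'$ be harmonic in $B(z,20)$ for $\sigma,\sigma'$ respectively. Then

$$\Big|\sum_b(\sigma'_b-\sigma_b)\nabla_bf\,\nabla_bf'\Big|\le C\Lambda(z)\,o_z(f)\,o_z(f').\tag{10}$$

To see this, normalize $f(z)=f'(z)=0$ and let $\eta$ be the indicator of the interior of $\Gamma_z$. Subtract the identities $\sum\sigma\nabla f\nabla(\eta f')=0$ and $\sum\sigma'\nabla f'\nabla(\eta f)=0$. What remains is the left side of Eq. (10) and terms on the bonds crossing $\Gamma_z$.

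We shall use the moment form of the Efron–Stein inequality [18]. If $\Delta_zF$ is the change in $F$ when block $z$ is resampled, then for $p\ge2$

$$\|F-\langle F\rangle\|_p\le C_p\Big\|\Big(\sum_z(\Delta_zF)^2\Big)^{1/2}\Big\|_p.\tag{11}$$

A prime will denote the network in which the block under consideration has been resampled.

### C. The potential in a periodic sample

**Lemma 4.** *On a torus of side $n\xi$, with $n\ge1000$, let $u=x_1/\xi+\phi$ be harmonic with $\phi$ periodic. For mesh points $x,y,z$ and any $\varepsilon>0$,*

$$o_z(u)\prec1,\qquad\phi(x)-\phi(y)\prec(1+|x-y|/\xi)^\varepsilon,\qquad(\mathcal E(u)-n^2)_+\prec n.$$

*Here $\mathcal E(u)$ is the energy in one period.*

*Proof.* Fix a large $q$. Put $p=q-1$ and $M=\|o_z(u)\|_q$, which is finite and independent of $z$. We bound the growth of $\phi$ in terms of $M$, and then bound $M$ in terms of that growth.

*Step 1: a dipole.* Let $R=100+|x-y|/\xi$, and let $v$ be the periodic potential of a unit current from $x$ to $y$. Let $\gamma_z$ be the circuit of least resistance around $B(z,1)$ in $B(z,2)$. Circuits of neighbouring mesh points intersect.

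Join $x$ to $y$ by a mesh path along two segments that meet at a uniform point of a transverse segment of length $|x-y|$ through their midpoint. Then $\sum_zP(z\in\text{path})^2\le C\ln R$. Add the oscillations of any function $f$ on the circuits along the path, average over the path, and apply Cauchy–Schwarz. This gives

$$\mathrm{osc}(f;\gamma_x\cup\gamma_y)^2\le Z\ln R\ \mathcal E(f).$$

Let $\Omega$ be this oscillation for $v$, and let $\tilde v$ be $v$ clipped to its range on $\gamma_x\cup\gamma_y$. By the maximum principle, $\tilde v=v$ outside the two circuits. Also $\mathcal E(\tilde v)\le\sum\sigma\nabla v\nabla\tilde v\le\Omega$. Taking $f=\tilde v$ yields

$$\Omega\prec\ln R,\qquad\mathcal E(\tilde v)\prec\ln R.$$

*Step 2: growth of $\phi$.* The variable $F=\phi(x)-\phi(y)$ has mean zero by translation invariance. Kirchhoff's law gives

$$\Delta_zF=\sum(\sigma-\sigma')\nabla v\nabla u'.$$

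If $z$ is farther than $50$ from both $x$ and $y$, then Eq. (10) and Lemma 3 give

$$|\Delta_zF|^2\le Zo_z(u')^2\,\mathcal E(\tilde v;B(z,40)).$$

For the boundedly many other $z$, one of the unit rings with inner radius $2$, $8$ or $14$ about $z$ avoids $B(x,2)\cup B(y,2)$. Repeat the proof of Eq. (10) with a dual circuit in that ring. The two sources contribute at most $2o_z(u')$, so $|\Delta_zF|\le Z(1+\Omega)o_z(u')$.

Group the distant blocks into a central box of radius $R$ and shells of radius $2^jR$ about $x$. By Lemma 3, the energy of $\tilde v$ in shell $j$ is $\prec2^{-j\alpha}\ln R$. The maximum of $Zo_z(u')$ over that shell has $L^{q-1/2}$ norm at most $C(2^jR)^{2/p}M$. For $p>4/\alpha$ the sum over shells converges. Eq. (11) and Hölder's inequality then give

$$\|\phi(x)-\phi(y)\|_p\le CR^{3/p}M.\tag{12}$$

*Step 3: the bound on $M$.* Let $\phi_R=\mathrm{osc}(\phi;B(z,2R))$. A union bound over mesh points and Eq. (12) give

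$$P(\phi_R>R)\le C(1+M)^pR^{5-p}.$$

For dyadic $R$ between $40$ and $n/10$, Lemma 3 gives $o_z(u)\le ZR^{-\alpha/2}(R+\phi_R)$. At the largest such $R$ we also have $o_z(u)\le ZR^{1-\alpha/2}$, because $\mathcal E(u)\le\mathcal E(\hat\ell)\prec n^2$.

Use the first $R$ for which $\phi_R\le R$, or the largest $R$ if there is none. Hölder's inequality gives

$$M^q\le C+C\sum_RR^{q(1-\alpha/2)}\big[(1+M)^pR^{5-p}\big]^{1-1/q}\le C(1+M)^{q-1},$$

provided $q>14/\alpha$. Hence $M\le C_q$. Together with Eq. (12), this proves the first two claims.

*Step 4: the energy.* Let $u_1=u$, and let $u_2$ be its analogue in the other direction. Put $\mathsf a_{ij}=n^{-2}\sum\sigma\nabla u_i\nabla u_j$. By Eq. (10),

$$n^2\Delta_z\mathsf a_{ij}=\sum(\sigma'-\sigma)\nabla u_i\nabla u'_j\prec1.$$

So $\mathsf a-\langle\mathsf a\rangle\prec1/n$ by Eq. (11). By lattice symmetry, $\langle\mathsf a\rangle$ is a scalar $\bar a$. The dual network has tensor $\mathsf a/\det\mathsf a$ [14] and the same law, so $P(\det\mathsf a\le1)\ge1/2$. Therefore $\bar a\le1+C/n$, which proves the last claim. ∎

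### D. Boxes and the sample with electrodes

A *box* $B$ is a rectangle of blocks whose two sides differ by at most one. Let $|B|$ be its number of blocks, and put

$$W(B)=\min\mathcal E(f;B)-|B|.$$

The minimum is over functions that equal $\hat\ell$ at every endpoint of a bond outside $B$. Minimizers on disjoint boxes can be glued, so $W$ is subadditive. It depends only on labels within distance $100$ of $B$.

Put $N=\lfloor h\rfloor$ and $V=N-4$, and suppose $N\ge100$. Let $U$ be the potential in $Q$ with electrode values $2$ and $N-2$. If $f\le2$ on the left electrode and $f\ge N-2$ on the right, then

$$GV^2+\tfrac12\mathcal E(f-U;Q)\le\mathcal E(f;Q).\tag{13}$$

Indeed, if $\bar f$ is $f$ clipped to $[2,N-2]$, then $\mathcal E(f)\ge\mathcal E(\bar f)+\mathcal E(f-\bar f)$ and $\mathcal E(\bar f)=GV^2+\mathcal E(\bar f-U)$. The function $\hat\ell$ satisfies the two electrode conditions.

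**Lemma 5.** *For a box of side $m$, $W(B)_+\prec m$. For the sample,*

$$G-1\prec1/N,\qquad X\prec1/N,\qquad\mathcal E(U-u;Q)\prec N,\tag{14}$$

*where $u$ is the potential of Lemma 4 on a suitable torus containing $Q$.*

*Proof.* Periodize the labels in a square of side $n=m+1000$ centred on $B$. The cells near $B$ are unchanged. Call a mesh point *outer* if it lies outside $B$ or within distance $5$ of its boundary. There are $O(m)$ outer points on the torus.

Let $d_z$ be the distance from $z$ to the outer points, and let $\psi(z)$ be the average of $\phi$ over the mesh points of $B(z,d_z)$. For neighbouring $z,z'$ the two averaging measures differ by $C/(1+d_z)$ in total variation. Lemma 4 therefore gives $\psi(z)-\psi(z')\prec(1+d_z)^{-3/4}$. By Eq. (8),

$$\mathcal E(\hat\psi)\prec\sum_z(1+d_z)^{-3/2}\le Cm.$$

Set $f=\hat\ell$ on outer cells and $f=u-\hat\psi$ on the others. The function $f-u+\hat\psi$ equals $u(z)-u$ on an outer cell $z$ and vanishes elsewhere. By Lemmas 3 and 4 its energy is $\prec m$. Hence $\mathcal E(f-u)\prec m$. Since $f-u$ is periodic,

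$$\mathcal E(f)=\mathcal E(u)+\mathcal E(f-u)\le n^2+Zm.$$

This proves the bound on $W$.

Now let $B$ be the *central box* $[10\xi,(N-10)\xi)^2$, and apply Eq. (13) to $f$. We get $(G-1)_+\prec1/N$, and by duality $(1/G-1)_+\prec1/N$. These imply the first two bounds in Eq. (14). Using Eq. (13) once more gives $\mathcal E(f-U;Q)\prec N$, and with it the third bound. ∎

For any fixed set $S$ of blocks in $Q$, Eq. (14) and Lemmas 3 and 4 now give

$$\mathcal E(U;S)\prec|S|+N,\qquad o_z(U)^2\prec N^{1-\alpha/2}.\tag{15}$$

The second bound comes from Eq. (9) with $R=\sqrt N$. By reflection it holds up to the boundary.

### E. Upper bound on the tails

We show that $P(X>t)\le Ce^{-cI(t)}$. Together with $P(X>t)\le1/2$, this is one half of Theorem 1.

For $t\ge C(1+\max(0,\ln h))$, use $e^X\le D$ and the first bound in Eq. (5), with $t/3$ in place of $\tau$. When $I(t)$ is bounded there is nothing to prove. It remains to treat large $N$ and

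$$A/N\le t\le t_1,$$

where $A$ is a large constant and $t_1$ a small one. The range $t_1<t<C(1+\ln h)$ then follows by monotonicity, since $I(t)\asymp I(t_1)$ there.

By symmetry we may bound $P(G>e^t)$. Write $I=I(t)$ and $\lambda=\lambda(\tau)$. Eq. (3) gives

$$c(\ln N)^{1+\delta}\le\lambda\le C(\ln N)^{1/\delta}.$$

Call a block *bad* if $\Lambda(z)>K=N^{1/10}$. By Eq. (7), this has probability at most $Ce^{-c\lambda}$.

*Step 1: exponential moments.* Let $Y(B)=W(B)_+$ if $B$ has no bad block, and $Y(B)=0$ otherwise. Then $Y$ is subadditive, and $Y(B)\le CK|B|$ by Eq. (8). For a box of side $r$ put $T(r)=r+K\sqrt r$. We claim that, for a small constant $c_1$,

$$\langle e^{c_1Y(B)/T(r)}\rangle\le2.\tag{16}$$

For $r\le10^5$ this follows from the deterministic bound. For larger $r$, divide $B$ into $128^2$ nearly equal boxes. Their sides $r_i$ satisfy $T(r_i)\le T(r)/8$, and the boxes fall into four classes of mutually independent ones. By induction and Hölder's inequality, $\langle e^{2c_1Y/T}\rangle\le C_1$, with $C_1$ independent of $c_1$. Lemma 5 gives $P(c_1Y/T>1/2)\le Cc_1$. Therefore

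$$\langle e^{c_1Y/T}\rangle\le e^{1/2}+(C_1Cc_1)^{1/2}\le2$$

when $c_1$ is small, which proves Eq. (16).

Since $e^x\le1+xe^x$, Eq. (16) and $\|Y\|_2\le Cr$ give

$$\ln\langle e^{\theta Y(B)}\rangle\le C\theta r\qquad\text{for }0\le\theta\le c/T(r).\tag{17}$$

The same bound, with $r=1$, holds for the single-block variable $C\Lambda(z)1_{\{\Lambda(z)\le K\}}$.

*Step 2: the bad blocks.* Put $k=\lfloor\varepsilon I/\lambda\rfloor$, with $\varepsilon$ small. Then

$$k\le4\varepsilon t^2N^2,\qquad k\le2\varepsilon\sqrt t\,N.$$

Among any $k+1$ blocks, a fixed fraction are mutually independent. Since $\lambda\gg\ln N$, the probability of more than $k$ bad blocks in $Q$ is at most $e^{-c(k+1)\lambda}\le e^{-c\varepsilon I}$.

The number of sets of at most $k$ blocks is at most $e^{Ck\ln N}\le\exp[CI(\ln N)^{-\delta}]$. It therefore suffices to fix one such set $\mathcal B$ and show that

$$P(G>e^t,\ \text{all bad blocks lie in }\mathcal B)\le e^{-cI}.\tag{18}$$

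*Step 3: a trial potential that is flat on $\mathcal B$.* Let $\mathcal B^+$ be the set of mesh points within distance $5$ of $\mathcal B$. Give a mesh edge length $0$ if both its ends are in $\mathcal B^+$, and length $2$ otherwise. Let $d^*$ be the resulting pseudodistance.

Call $z$ *exceptional* if $B(z,R)$ contains at least $R/2$ points of $\mathcal B^+$ for some integer $R\ge1$. By the Vitali covering lemma, the exceptional set is covered by $O(k)$ squares whose sides sum to $O(k)$.

If $z$ is not exceptional, fewer than half of the first $R$ steps of any self-avoiding path from $z$ have length zero. Hence $d^*(z,y)\ge|\ell(z)-\ell(y)|$ for every $y$. Also, the $d^*$-distance between $\{\ell\le2\}$ and $\{\ell\ge N-2\}$ is at least $2(V-Ck)\ge V$.

It follows that $\ell$, clipped to $[2,N-2]$, is 1-Lipschitz for $d^*$ on the union of these two sets and the nonexceptional points. Extend it to a 1-Lipschitz function $\zeta$ on the whole mesh by McShane's formula. By Eq. (8), the energy of $\hat\zeta$ is zero in each block of $\mathcal B$ and at most $C\Lambda(z)$ in any other block.

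Let $m=\lceil A'/t\rceil$, with $A'$ large. Divide the central box repeatedly into four nearly equal boxes. Stop at a box, and call it *regular*, if its side is at most $m$ and it is farther than $10$ from the exceptional set. Otherwise stop when the side is at most $2$.

The regular boxes of the first generation with side at most $m$ have total side $O(N^2/m)$. Every later regular box has a parent near the exceptional set. So there are $O(k+k^2/r^2)$ of them with side of order $r$, and their total side is $O(km+k^2)$. There remain $O(N+k^2)$ blocks of $Q$ outside the regular boxes.

Let $f$ be the minimizer for $W$ in each regular box, and $f=\hat\zeta$ elsewhere. These definitions match, because $\zeta=\ell$ near each regular box. If all bad blocks lie in $\mathcal B$, Eq. (13) gives

$$GV^2\le N^2+\sum_iY_i.$$

Here the $Y_i$ are the variables of Step 1, one for each regular box and each remaining block.

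*Step 4: summation.* The sides $r_i$ of these boxes and blocks satisfy

$$\sum_ir_i\le C\Big(\frac{N^2}m+km+k^2+N\Big)\le C\Big(\frac1{A'}+\varepsilon A'+\varepsilon^2+\frac1A\Big)tN^2.$$

Choose $A'$ large, then $\varepsilon$ and $1/A$ small. The coefficient of $tN^2$ is then as small as we wish.

Each box has boundedly many boxes of equal or larger side within the range of dependence. Greedy colouring in order of decreasing side thus divides the $Y_i$ into a bounded number of independent families. Hölder's inequality, Eq. (17) and Chernoff's bound give

$$P\Big(\sum_iY_i>\tfrac12tN^2\Big)\le e^{-ctN^2/T(m)}\le\exp\big[-c\min(t^2N^2,\ t^{3/2}N^{1.9})\big].$$

For $t\le N^{-1/5}$ the minimum is $t^2N^2$. For larger $t$ it is at least $\sqrt t\,N^{1.7}\ge c\sqrt t\,N\lambda$. In both cases it is at least $cI$. Outside this event, $G\le(1+t/2)N^2/V^2\le e^t$. This proves Eq. (18).

### F. Lower bound on the tails

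The existence of a dual path of small conductance is an increasing event in the labels. By Harris's inequality and Strassen's theorem, the network conditioned on such an event can be coupled to the original one so that $\sigma'\le\sigma$. In this part, primes refer to such a coupled network.

*A crack across the sample.* Apply the dual form of the second bound in Eq. (5) to $Q$, with $C\tau$ in place of $\tau$. With probability at least $\exp[-C(1+L/\xi_\tau)]$, a cut of conductance less than $e^{-t}$ separates the electrodes. Then $X>t$. This proves the lower bound when $h$ is bounded or $t$ is bounded away from zero.

*A shorter crack.* Let $h$ be large and $t$ small, and suppose that the second term is the smaller one in Eq. (4). Then $t\ge h^{-2/3}$. Choose an integer $j\ge4$ with $j\asymp t^{-1/2}$ and $1/(2j^2)>t$, and divide $Q$ into $j^2$ squares.

With probability at least $1/(2j^2)$, a certain fixed square carries a fraction at least $j^{-2}$ of the dissipation while $G\le1$. Condition on a dual circuit of conductance at most $1/(2j^2)$ that surrounds this square within distance $L/j$. By Lemma 2 and Harris's inequality, this event has probability at least $\exp(-C\sqrt t\,L/\xi_\tau)$.

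Take the original potential at unit voltage and make it constant inside the circuit, using the electrode value if the interior meets an electrode. This trial function gives

$$G'\le G(1-j^{-2})+\frac1{2j^2}\le1-\frac1{2j^2}.$$

So $X'>t$. The factor $1/(2j^2)$ is absorbed in the exponent, because $\sqrt t\,L/\xi_\tau\ge h^{2/3}$.

*Many small changes.* We show that for large $N$, with no restriction relating $N$ and $\kappa$,

$$P(X\ge\theta/100)\ge ce^{-C\theta^2N^2},\qquad1/N\le\theta\le1.\tag{19}$$

For mesh points with $B(z,50)\subset Q$, put

$$s_z=\mathcal E(U;\text{block }z)-\varepsilon\,o_z(U)^2.$$

Lemma 3 and Eq. (14) give $\sum_zo_z(U-u)^2\prec N^{1.1}$. With Lemmas 3 and 4 it follows that $\sum_zo_z(U)^2\prec N^2$ and $\sum_zs_z^2\prec N^{2.3}$. By Eqs. (14) and (15), the total energy in these blocks differs from $N^2$ by a quantity $\prec N$.

Fix $\varepsilon$ small. With probability at least $1/4$,

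$$G\le1,\qquad\sum_zs_z\ge N^2/2,\qquad\sum_zs_z^2\le N^{5/2}.$$

Among the $25$ sublattices of spacing $5$, fix one for which, with probability at least $1/100$, these conditions hold and its own sum of $s_z$ is at least $N^2/50$.

Let $\mathcal A_z$ be the event that $\Gamma_z$ has conductance at most $\varepsilon$. Lemma 2, with $\tau$ a large constant, gives $P(\mathcal A_z)\ge c$. Select each point of the sublattice independently with probability $\theta$. At each selected point, replace the labels in $B(z,2)$ by coupled labels conditioned on $\mathcal A_z$. Making $U$ constant inside the selected circuits shows that

$$G'V^2\le GV^2-\sum_{z\text{ selected}}s_z .$$

On the event just described, the last sum has conditional mean at least $\theta N^2/50$ and conditional variance at most $\theta N^{5/2}$. By Chebyshev's inequality, $X'\ge\theta/100$ with probability at least $c$.

The new law has density $\prod_z[1-\theta+\theta1_{\mathcal A_z}/P(\mathcal A_z)]$ with respect to the old one. The second moment of this density is at most $e^{C\theta^2N^2}$. Cauchy–Schwarz now gives Eq. (19). Deviations smaller than $1/(100N)$ are covered by monotonicity, and Theorem 1 is proved. ∎

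### G. The dispersion and the log-normal limit

*Proof of Theorem 2.* For large $h$, the upper bound is Eq. (14), and the lower bound is Eq. (19) with $\theta=1/N$.

For bounded $h$, put $t_L=\kappa/g(L)$, so that $c\le t_L\le C\kappa$ and $g(L)/g(\xi_\tau)\asymp\tau/t_L$. By (P1), $L/\xi_\tau\le C$ when $\tau\le Ct_L$, and $L/\xi_\tau\ge c\tau/t_L$ when $\tau\ge t_L$. Theorem 1 then gives

$$P(X>ct_L)\ge c,\qquad P(X>t)\le Ce^{-ct/t_L}.$$

The second bound extends to all $t$ by monotonicity and $|X|\le\kappa/2$. Hence $\mu\asymp t_L$. ∎

*Proof of Theorem 3.* We may take $N$ large. Put $\beta=\alpha/4$, $k=\lceil N^{\beta/2}\rceil$ and $m=\lfloor N/k\rfloor-1$. Place in $Q$ a total of $k^2$ disjoint mesh-aligned samples $Q_i$ of side $m\xi$. They leave $O(kN)$ blocks uncovered. Let $G_i$ and $U_i$ be their conductances and potentials, at voltage $m-4$. We show that

$$F=GV^2-(m-4)^2\sum_iG_i$$

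has variance much smaller than $N^2$.

Glue the minimizers for $W$ in the central boxes of the $Q_i$ to $\hat\ell$, and call the result $f$. Lemma 5 and Eq. (13) give $\mathcal E(f-U;Q)\prec kN$ and $\mathcal E(f-U_i;Q_i)\prec m$. Thus

$$\sum_i\mathcal E(U-U_i;Q_i)\prec kN.\tag{20}$$

Suppose $B(z,50)\subset Q_i$, and resample block $z$. Then

$$\Delta_zF=\sum(\sigma'-\sigma)\big[\nabla(U-U_i)\nabla U'+\nabla U_i\nabla(U'-U_i')\big].$$

Apply Eq. (10) to both terms. In the second, exchange the primed and unprimed networks, which preserves their joint law. By Eq. (15), the maximum over $z$ of $Zo_z(U')^2+Zo_z(U_i')^2$ is $\prec N^{1-\beta}$. By Lemma 3 and Eq. (20), these blocks contribute at most $CkN^{2-\beta}$ to $\sum_z\langle(\Delta_zF)^2\rangle$.

For the other $O(kN)$ blocks, use as trial function $U$ or $U'$ made constant inside $\Gamma_z$. This gives

$$|\Delta_z(GV^2)|\le Z[o_z(U)^2+o_z(U')^2],$$

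and likewise for each $Q_i$ meeting the block. By Eq. (15), the energies of $U$ and of the $U_i$ near these blocks total $\prec kN$. So these blocks also contribute at most $CkN^{2-\beta}$. Eq. (11) yields

$$\mathrm{var}(F)\le CkN^{2-\beta}\le CN^{2-\beta/2}.$$

By Eq. (14), $X+G-1\prec N^{-2}$, and the analogous bound holds for each $Q_i$. With Theorem 2, this shows that the independent, identically distributed variables $(m-4)^2G_i$ have variance $\asymp m^2$ and third absolute central moment $O(m^3)$. By the Berry–Esseen theorem, their standardized sum is within $C/k$ of the normal law.

Finally, $-V^2X$ differs from their centred sum by a variable of $L^2$ norm $O(N^{1-\beta/4})$, while that sum has standard deviation $\asymp N$. Chebyshev's inequality bounds the Kolmogorov distance of $X/\mu$ from the normal law by $CN^{-\beta/6}$. ∎

## IV. Summary

For the hopping percolation model on the square lattice, we have determined the tails of the resistance distribution up to constants in the exponent, and its dispersion up to constants, uniformly in size and disorder.

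In the usual strong disorder regime, the log-normal law of Ref. [5] holds asymptotically, with dispersion of order $\xi/L$. It gives way to a crack tail after about $(L/\xi)^{1/3}$ standard deviations. In the extreme regime the dispersion is of order $\kappa/g(L)\sim\kappa L^{-1/\nu}$, and the tail exponent is $L/\xi_t\sim ht^\nu$.

We have not computed the constants, and the rate in Theorem 3 is not optimized. Theorem 1 requires $t+\ln h$ to be at most a small multiple of $\kappa$, whereas Theorems 2 and 3 have no such restriction. The proofs rely on planarity and self-duality, so the three-dimensional case of Ref. [5] is not covered.
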